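\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{indentfirst}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3cm, a4paper]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{The exact region of positivity for the Bessel integrals of Misiewicz and Richards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} We determine all pairs $(\beta,\alpha)$ such that
\begin{equation*}
\int_0^x \left(x^\mu-t^\mu\right)^\lambda t^\alpha J_\beta(t)\,dt>0\qquad(x>0)
\end{equation*}
whenever $0<\mu\le 1\le\lambda$. The largest possible exponent $\alpha=3/2$ is allowed exactly when $\beta\ge\beta_*\approx 1.0499$, the root of an equation in gamma functions. For $-1/2<\beta<\beta_*$ the boundary is a piecewise analytic curve with infinitely many corners, and positivity is decided on at most five explicit intervals of length $2\pi$. We deduce the corresponding sharp range for Buhmann's radial basis functions.

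\section{Introduction}
This paper is concerned with the inequality
\begin{equation}\label{A1}
\int_0^x \left(x^\mu-t^\mu\right)^\lambda t^\alpha J_\beta(t)\,dt>0\qquad(x>0),
\end{equation}
where $J_\beta$ is the Bessel function of the first kind. The conditions $\beta>-1$, $\alpha+\beta+1>0$ are assumed throughout. We call $(\beta,\alpha)$ {\it admissible} if \eqref{A1} holds for all $\mu,\lambda$ with $0<\mu\le 1\le\lambda$.

Misiewicz and Richards \cite{MR} proved admissibility for $\beta>-1/2$, $\alpha\le\min(\beta,3/2)$. The largest explicit region known to us was obtained with Gasper's sums of squares method \cite{Ga}.

\begin{itemize}
\item[] {\bf Theorem A.} (Cho, Chung and Yun \cite[Theorem 4.1]{CCY}; see also \cite[(9.12)]{CC}) {\it Every pair $(\beta,\alpha)\ne(-1/2,1/2)$ with
$$\alpha\le\min\left[\beta+1,\ \frac12\left(\beta+\frac32\right),\ \frac32\right]$$
is admissible.}
\end{itemize}

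At the excluded point the integral with $\mu=\lambda=1$ is a positive multiple of $1-\cos x$.

In the opposite direction, Cho and Chung \cite[Proposition 2.2]{CC} showed that if a function ${}_2F_3(a_1,a_2;b_1,b_2,b_3;-x^2)$ with positive parameters and $a_1\le a_2$ is nonnegative, then each $b_j\ge a_1$ and $b_1+b_2+b_3\ge 3a_1+a_2+1/2$. The case $\mu=\lambda=1$ of \eqref{A1} corresponds to $a_1=(\alpha+\beta+1)/2$, $a_2=a_1+1/2$ and $(b_1,b_2,b_3)=(\beta+1,a_1+1,a_1+3/2)$, which gives the following.

\begin{itemize}
\item[] {\bf Theorem B.} (Cho and Chung \cite{CC}) {\it If $\alpha>\min(\beta+1,3/2)$, then the integral in \eqref{A1} with $\mu=\lambda=1$ takes negative values.}
\end{itemize}

The two theorems leave undecided the triangle with vertices $(-\frac12,\frac12)$, $(\frac12,\frac32)$, $(\frac32,\frac32)$. For $\lambda=0$ the analogous gap was closed by Makai \cite{Ma} and by Askey and Steinig \cite{AS}. There the boundary is the curve along which the first local minimum of the integral vanishes. Castillo and Yakubovich \cite{CaY} recently proved Askey's convexity conjecture for that curve, which is real analytic.

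Our purpose is to decide the whole triangle, and so to find all admissible pairs (Theorem \ref{main}). Let $\beta_*\approx1.0499$ be the unique root in $(1/2,3/2)$ of
\begin{equation}\label{A2}
2\sqrt\pi\,\Gamma\left(\frac\beta2+\frac54\right)=\Gamma\left(\frac\beta2-\frac14\right).
\end{equation}
We show that $(\beta,3/2)$ is admissible if and only if $\beta\ge\beta_*$. The rest of the boundary is a curve joining $(-1/2,1/2)$ to $(\beta_*,3/2)$ and lying above its chord. For $\beta\le0$ it is given by the first local minimum, as in Makai's theorem. In general at most five explicit intervals have to be examined (Theorem \ref{finite}). No fixed finite set of minima suffices for all $\beta$, and the curve has infinitely many corners (Theorem \ref{shape}).

Instead of sums of squares, we use a formula of Nicholson type for the amplitude of the oscillating part of the integral. In Section 6 the results are applied to Buhmann's radial basis functions \cite{Bu}. Standard facts on Bessel functions are taken from Watson \cite{Wa}.

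\section{Reduction to a single kernel}
Put
\begin{equation}\label{F}
F(x)=\sqrt{\frac\pi2}\int_0^x(x-t)\,t^\alpha J_\beta(t)\,dt\qquad(x>0).
\end{equation}
The following reduction is essentially that of Misiewicz and Richards \cite{MR}. It shows that a pair is admissible if and only if $F>0$.

\begin{lemma}\label{convex}
Suppose that $F\ge0$ on $(0,\infty)$. If $0<\mu\le1\le\lambda$, $0\le\varepsilon<\alpha+\beta+1$ and $(\mu,\lambda,\varepsilon)\ne(1,1,0)$, then \eqref{A1} holds with $\alpha-\varepsilon$ in place of $\alpha$.
\end{lemma}

\begin{proof}
The weight $w(t)=(x^\mu-t^\mu)^\lambda t^{-\varepsilon}$ is decreasing on $(0,x)$, with $w''>0$ and $w(x)=0$. Hence $w(t)=|w'(x)|(x-t)+\int_t^x(y-t)w''(y)\,dy$, and Fubini's theorem gives
\begin{equation}\label{W}
\sqrt{\frac\pi2}\int_0^xw(t)\,t^\alpha J_\beta(t)\,dt=|w'(x)|F(x)+\int_0^xF(y)\,w''(y)\,dy.
\end{equation}
The right side is positive because $F>0$ near the origin.
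\end{proof}

Let $j_1<j_2<\cdots$ be the positive zeros of $J_\beta$. They increase with $\beta$, so comparison with the orders $-1/2$ and $3/2$ gives
\begin{equation}\label{Z}
\left(m-\tfrac12\right)\pi\le j_m<\left(m+\tfrac12\right)\pi\qquad\left(-\tfrac12\le\beta\le\tfrac32\right).
\end{equation}

\begin{lemma}\label{initial}
Let $-1/2\le\beta\le3/2$, and let $y=3\pi/2$ or $y=j_2$. If $F(y)\ge0$, then $F>0$ on $(0,y)$.
\end{lemma}

\begin{proof}
The function $F$ is positive on $(0,j_1]$ and concave on $[j_1,j_2]$, and $j_1<y\le j_2$.
\end{proof}

\section{A formula of Nicholson type}
We shall use the coordinates
\begin{equation*}
s=\alpha-\tfrac12,\qquad d=\beta+1-\alpha,\qquad \eta=\beta+\tfrac12=s+d.
\end{equation*}
The undecided triangle lies in $\Delta=\{0<s\le1,\ 0\le d\le s\}$, and we assume $(s,d)\in\Delta$ in this section. With $K_\beta$ denoting Macdonald's function, put
$$\omega(z)=\sqrt{2/\pi}\,z^\alpha K_\beta(z),\qquad v(z)=\int_0^z(z-t)\,\omega(t)\,dt\qquad(|\arg z|\le\pi).$$
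The moments $m_i=\int_0^\infty t^i\omega(t)\,dt$ are
\begin{equation}\label{mom}
m_0=\frac{2^s}{\sqrt\pi}\,\Gamma\Big(s+\frac{1+d}2\Big)\Gamma\Big(1-\frac d2\Big),\quad
m_1=\frac{2^{s+1}}{\sqrt\pi}\,\Gamma\Big(s+1+\frac d2\Big)\Gamma\Big(\frac{3-d}2\Big).
\end{equation}
Define $h$ and $f$ by
\begin{equation}\label{h}
h(z)=m_1-m_0z+v(z)=z^se^{-z}f(z).
\end{equation}
For $z>0$, and by continuation for $|\arg z|<\pi$, we have $h(z)=\int_0^\infty y\,\omega(z+y)\,dy$.

When $0\le\pm\arg z\le\pi$, we may integrate along the ray $\arg y=\pm\pi/4$, on which $|z+y|\ge|z|/\sqrt2$. Inserting Hankel's expansion of $K_\beta$, we obtain
\begin{equation}\label{asy}
f(z)=1+\frac{c_1}z+\frac{c_2}{z^2}+O(|z|^{-3})\qquad(z\to\infty)
\end{equation}
uniformly for $|\arg z|\le\pi$, where
$$q=\eta(\eta-1),\qquad c_1=2s+\frac q2,\qquad c_2=(s-1)(3s+q)+\frac{q(q-2)}8.$$
The expansion is locally uniform for complex $s,\eta$, so it may be differentiated in these parameters as well as in $z$.

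Three constants will govern the sign of $F$:
\begin{align}
a&=m_0\sin\frac{\pi d}2=\frac{2^s\sqrt\pi\,\Gamma\left(s+\frac{1+d}2\right)}{\Gamma\left(\frac d2\right)},\label{a}\\
b&=m_1\cos\frac{\pi d}2=\frac{2^s\sqrt\pi\,(1-d)\,\Gamma\left(s+1+\frac d2\right)}{\Gamma\left(\frac{1+d}2\right)},\label{b}\\
\kappa&=c_1^2-2c_2=6s-2s^2+\tfrac52\,\eta(\eta-1).\label{kappa}
\end{align}
Since $\eta/2\le s\le1$, we have $\kappa\ge\eta/2+2\eta^2>0$.

\begin{lemma}\label{decomp}
For $x>0$, put $g(x)=|f(-ix)|$ and $\phi(x)=x-\pi\eta/2+\arg f(-ix)$. Then
\begin{equation}\label{D}
F(x)=ax+b-x^sg(x)\cos\phi(x).
\end{equation}
\begin{itemize}
\item[\rm(i)] For each integer $k\ge1$ there is a point $\xi_k\in[2\pi k,\ 2\pi k+\frac\pi2\max(1,\eta)]$ with $\phi(\xi_k)=2\pi k$.
\item[\rm(ii)] If $\eta\le1$, then $g(x)^2\le1+6s/x^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\omega(-it)=\sqrt{\pi/2}\,e^{i\pi d/2}\,t^\alpha H^{(1)}_\beta(t)$ for $t>0$. Therefore
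$$F(x)=-\operatorname{Re}\big[e^{-i\pi d/2}v(-ix)\big]=\operatorname{Re}\big[e^{-i\pi d/2}\big(m_1+im_0x-h(-ix)\big)\big],$$
which is \eqref{D}.

Hankel's integral for $K_\beta$ yields
\begin{equation}\label{double}
f(-ix)=\frac1{\Gamma(\eta)}\int_0^\infty\!\!\int_0^\infty ye^{-y}\,u^{\eta-1}e^{-u}\Big(1+\frac{iy}x\Big)^s\Big(1+\frac u{2(y-ix)}\Big)^{\eta-1}du\,dy.
\end{equation}
Both brackets lie in the open first quadrant. Hence the argument of the integrand lies strictly between $\frac\pi2\min(\eta-1,0)$ and $\frac\pi2[s+\max(\eta-1,0)]$. This sector has opening at most $\pi$, so it contains $f(-ix)$. Thus $\phi$ is well defined and smooth, and
$$\tfrac\pi2\min(\eta-1,0)<\arg f(-ix)<\tfrac\pi2\eta.$$
Part (i) now follows from the intermediate value theorem.

If $\eta\le1$, the last factor in \eqref{double} has modulus at most one. Jensen's inequality then gives
$$g(x)\le\int_0^\infty ye^{-y}\left(1+y^2/x^2\right)^{s/2}dy\le\left(1+6/x^2\right)^{s/2},$$
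which implies (ii).
\end{proof}

By \eqref{D},
\begin{equation}\label{E}
F(x)\ge ax+b-x^sg(x),\quad\text{with equality at every }\xi_k.
\end{equation}
The next lemma does for $g^2$ what Nicholson's integral \cite[13.73]{Wa} does for $J_\beta^2+Y_\beta^2$.

\begin{lemma}\label{nich}
If $s<1$, then
\begin{equation}\label{N}
g(x)^2=1+\int_0^\infty\frac{\sigma(y)\,dy}{x^2+y^2},\qquad\int_0^\infty\sigma(y)\,dy=\kappa,
\end{equation}
where
$$\sigma(y)=\frac2\pi\,y^{1-2s}h(y)\big[(m_1+m_0y)\sin\pi s-v(y)\sin\pi\eta\big].$$
\end{lemma}

\begin{proof}
The function $\Pi(\zeta)=f(i\sqrt\zeta)f(-i\sqrt\zeta)$ is analytic off $(-\infty,0]$, and $\Pi(x^2)=g(x)^2$. It is $O(|\zeta|^{-s})$ at the origin and, by \eqref{asy}, it is $1+\kappa/\zeta+O(|\zeta|^{-3/2})$ at infinity. On the upper side of the cut,
$$\Pi(-y^2+i0)=y^{-2s}h(y)\,e^{-i\pi s}\Big[m_1+m_0y+\int_0^y(y-t)\,\omega(te^{i\pi})\,dt\Big].$$
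Since $K_\beta(te^{i\pi})=e^{-i\pi\beta}K_\beta(t)-i\pi I_\beta(t)$ and $e^{i\pi(\alpha-s)}=i$, we have
$$\operatorname{Im}\big[e^{-i\pi s}\omega(te^{i\pi})\big]=\omega(t)\cos\pi\beta=\omega(t)\sin\pi\eta.$$
Thus $\sigma(y)=-\frac{2y}\pi\operatorname{Im}\Pi(-y^2+i0)$, and Cauchy's formula for $\Pi-1$ on a keyhole contour gives the first identity. The function $\sigma$ is integrable because $h$ decays exponentially. The second identity follows on letting $x\to\infty$ in $x^2(g^2-1)$.
\end{proof}

\begin{corollary}\label{mod}
If $s<1$, then $g>1$ and $g'<0$ on $(0,\infty)$. If $1/2\le s<1$, then also
\begin{equation}\label{G}
g(x)^2\le1+\frac\kappa{x^2},\qquad-\frac{xg'(x)}{g(x)}\le\frac\kappa{x^2}.
\end{equation}
The bounds $1\le g(x)^2\le1+\kappa/x^2$ remain true for $s=1$.
\end{corollary}

\begin{proof}
We have $h>0$ on $(0,\infty)$. As $v$ is convex and $v(0)=0$, the quotient $v(y)/y$ increases to $m_0$. Hence $v(y)/(m_1+m_0y)$ increases from $0$ to $1$. It follows that $\sigma>0$ if $\sin\pi s\ge\sin\pi\eta$, and that otherwise $\sigma$ changes sign exactly once, from $+$ to $-$, at some $y_0$.

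In either case $\int_0^\infty u\sigma\,dy>0$ for every bounded, positive, decreasing $u$, since in the second case this integral is at least $u(y_0)\kappa$. The choices $u=(x^2+y^2)^{-1}$ and $u=(x^2+y^2)^{-2}$ give $g>1$ and $g'<0$.

If $s\ge1/2$, then $1\le2s+d\le3$, so
$$\sin\pi s-\sin\pi\eta=-2\cos\frac{\pi(2s+d)}2\,\sin\frac{\pi d}2\ge0.$$
Thus $\sigma>0$, and \eqref{G} follows from \eqref{N}. The case $s=1$ follows by continuity.
\end{proof}

\section{Positivity in an explicit polygon}
Write $G(y)=\Gamma(y+1)/\Gamma(y+\frac12)$. For $s=1$ we have $a=\sqrt\pi\,d\,G(\frac{1+d}2)$, which increases strictly from $0$ to $2$ on $0\le d\le1$. Let $d_*$ be the point where it equals $1$. Then $\beta_*=d_*+1/2$ is the root of \eqref{A2}.

We need some elementary estimates, which are proved in the appendix.

\begin{lemma}\label{gamma}
We have $0.54<d_*<0.56$, and the following hold for $(s,d)\in\Delta$.
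\begin{itemize}
\item[\rm(i)] If $s=1$ and $d\ge3/4$, then $a>1.4$.
\item[\rm(ii)] If $s\le1/2$, then $b\le(1-s)(2\pi)^s$. If $s\ge1/2$, then $b\ge2^{s-1}\sqrt\pi\,(1-d^2)$.
\item[\rm(iii)] If $0<d\le d_*s$, then $\kappa\le6.2\,s$ and $b>1.4\,a$.
\item[\rm(iv)] If $d=d_*s$ and $s\le1/2$, then $a\ge0.478\,s\,2^s$ and $b\ge1-0.06s-0.39s^2$.
\item[\rm(v)] If $d=d_*s$ and $s\ge1/2$, then $a\ge s\,(3.5)^{s-1}$ and $b\ge1.155$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{polygon}
Every pair $(\beta,\alpha)$ in the set
$$\mathcal Q=\left\{\beta>-\frac12,\ \ -\beta-1<\alpha\le\min\left[\frac12+\frac{2\beta+1}{2\beta_*+1},\ \frac32\right]\right\}$$
is admissible.
\end{theorem}

\begin{remark}
Compared with Theorem A, this adds the triangle with vertices $(-\frac12,\frac12)$, $(\beta_*,\frac32)$, $(\frac32,\frac32)$.
\end{remark}

\begin{proof}
By Theorem A and Lemma \ref{convex}, it suffices to prove $F>0$ on the two segments $\{s=1,\ d_*\le d\le1\}$ and $\{0<s\le1,\ d=d_*s\}$. By Lemma \ref{initial} we may assume $x\ge j_2$.

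\paragraph{Case 1: $s=1$, $d_*\le d\le1$.} Here $a\ge1$, $b\ge0$, $\kappa\le9$ and $x\ge j_2>2\pi$. By \eqref{E} and Corollary \ref{mod},
$$F(x)\ge(a-1)x+b-\frac9{2x}>(a-1)x+b-0.72.$$
This is positive, since Lemma \ref{gamma} gives $b>0.77$ for $d\le3/4$ and $a>1.4$ for $d\ge3/4$.

\paragraph{Case 2: $d=d_*s$, $0<s\le1/2$.} Here $\eta<1$ and $x\ge x_0=3\pi/2$. By Lemma \ref{decomp}(ii),
$$F(x)\ge ax+b-x^s-3sx^{s-2}.$$
Since $ax_0\ge2.25\,s\,2^s\ge sx_0^s$, the right side increases on $[x_0,\infty)$. At $x_0$, the bound $2^s\ge1+0.69s$ gives
$$ax_0+b\ge1+2.19s+1.16s^2,$$
whereas
$$x_0^s\left(1+3s/x_0^2\right)\le e^{1.69s}\le1+1.69s+2s^2.$$
The difference is at least $0.5s-0.84s^2>0$.

\paragraph{Case 3: $d=d_*s$, $1/2\le s\le1$.} Here $\beta>0$, so $x\ge j_2>5.5$. The tangent to $x^s$ at $3.5$ gives $x^s\le ax+(1-s)(3.5)^s$. Together with $g\le1+3.1s/x^2$, this yields
$$F(x)\ge1.155-(1-s)(3.5)^s-3.1\,s\,(5.5)^{s-2}.$$
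On $[\frac12,1]$ the function $(1-s)(3.5)^s$ is concave, and its tangent at $\frac12$ lies below $0.936-0.698(s-\frac12)$. The function $3.1\,s\,(5.5)^{s-2}$ is convex, and its chord lies below $0.121+0.886(s-\frac12)$. Their sum is therefore at most $1.151$, so $F(x)>0$.
\end{proof}

\section{Sharp form of the theorem of Misiewicz and Richards}
Apart from two sides on which positivity will be seen to fail, what remains is the open triangle
$$\mathcal U=\{0<s<1,\ 0<d<d_*s\}.$$
On $\mathcal U$ we have $a,b>0$, and we put
$$X=\frac{sb}{(1-s)a},\qquad N=\left\lceil\frac X{2\pi}\right\rceil,\qquad T_k=\left[2\pi k-\frac\pi2,\ 2\pi k+\frac{3\pi}2\right]\quad(k\ge1).$$
The intervals $T_k$ cover $[3\pi/2,\infty)$, and $\xi_k\in T_k$.

\begin{theorem}\label{finite}
For $(s,d)\in\mathcal U$, let $E=T_1$ if $\alpha\le1$, and
$$E=T_1\cup\bigcup_{\max(1,N-3)\le k\le N}T_k\qquad\text{if }\alpha>1.$$
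If $F\ge0$ on $E$, then $F>0$ on $(0,\infty)\setminus E$. In particular, $(\beta,\alpha)$ is admissible if and only if $F>0$ on $E$.
\end{theorem}

\begin{proof}
Lemma \ref{initial} gives $F>0$ on $(0,3\pi/2)$.

Suppose first that $s\le1/2$, and write $\xi=\xi_1\ge2\pi$. From $F(\xi)\ge0$ we get $a\xi+b\ge\xi^sg(\xi)$. Lemma \ref{gamma}(ii) gives $b\le(1-s)\xi^sg(\xi)$, so $a\xi\ge s\,\xi^sg(\xi)$. Hence, for $x>\xi$,
$$ax+b\ge\xi^sg(\xi)\big[1+s(x/\xi-1)\big]>x^sg(\xi)>x^sg(x).$$
By \eqref{E}, we have shown that
\begin{equation}\label{first}
F(\xi_1)\ge0\quad\text{implies}\quad F>0\ \text{ on }(\xi_1,\infty)\qquad(s\le1/2).
\end{equation}

Suppose now that $s>1/2$. Put $r=b/a$ and $R(x)=x^sg(x)/(ax+b)$. By \eqref{E}, we have $F(x)>0$ whenever $R(x)<1$, and $R(\xi_k)\le1$ whenever $T_k\subset E$. Moreover,
\begin{equation}\label{R}
\frac{xR'(x)}{R(x)}=\frac{sr(X-x)}{X(x+r)}+\frac{xg'(x)}{g(x)}.
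\end{equation}
As $g'<0$, the function $R$ decreases strictly on $[X,\infty)$. Since $\xi_N\ge X$, we get $F>0$ on $(\xi_N,\infty)$. This completes the proof if $N\le5$.

Let $N\ge6$. For $7\pi/2\le x\le X-3\pi$, formulas \eqref{G}, \eqref{R} and Lemma \ref{gamma}(iii) give
$$\frac{xR'(x)}{sR(x)}\ge\frac{3\pi}{x+3\pi}\cdot\frac{1.4}{x+1.4}-\frac{6.2}{x^2}>0,$$
because $(1+3\pi/x)(1+1.4/x)<2.1<4.2\pi/6.2$. Also $\xi_{N-3}\le2\pi(N-3)+\pi<X-3\pi$. Thus $R<R(\xi_{N-3})\le1$, and hence $F>0$, on $[7\pi/2,\xi_{N-3})$.
\end{proof}

For $-1/2<\beta<\beta_*$, let $A(\beta)$ be the least $\alpha>-\beta-1$ for which the system
\begin{equation}\label{S}
\int_0^xt^\alpha J_\beta(t)\,dt=\int_0^xt^{\alpha+1}J_\beta(t)\,dt=0
\end{equation}
has a solution $x>0$. Its existence is part of the next theorem, which is our main result. We also put $A(-1/2)=1/2$.

\begin{theorem}\label{main}
A pair $(\beta,\alpha)$ with $\beta>-1$, $\alpha>-\beta-1$ is admissible if and only if it belongs to
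$$\left\{\beta<-\tfrac12,\ \alpha\le\beta+1\right\}\cup\left\{-\tfrac12\le\beta<\beta_*,\ \alpha<A(\beta)\right\}\cup\left\{\beta\ge\beta_*,\ \alpha\le\tfrac32\right\}.$$
On the curve $\alpha=A(\beta)$, inequality \eqref{A1} still holds for $0<\mu\le1\le\lambda$ unless $\mu=\lambda=1$, in which case the integral is nonnegative and has a positive zero. The function $A$ has the following properties.
\begin{itemize}
\item[\rm(i)] For $-1/2<\beta<\beta_*$,
$$\frac12+\frac{2\beta+1}{2\beta_*+1}<A(\beta)<\min\left(\beta+1,\ \frac32\right),$$
and at $\alpha=A(\beta)$ every solution of \eqref{S} lies in the set $E$ of Theorem \ref{finite}.
\item[\rm(ii)] For $-1/2<\beta\le0$, $A(\beta)$ is the only $\alpha<\beta+1$ for which \eqref{S} has a solution in $(j_2,j_3)$.
\end{itemize}
\end{theorem}

\begin{remark}
The estimates of Section 3 confine $A(\beta)$ to a short interval. For $\beta=1/2$ we have $F(x)=\int_0^x(x-t)t^s\sin t\,dt$, with $a=\Gamma(1+s)\cos\frac{\pi s}2$ and $b=\Gamma(2+s)\sin\frac{\pi s}2$. If $s=0.71$, then $ax+b-x^s>0.2$ for all $x>0$, while $\frac\kappa2x^{s-2}<0.16$ for $x\ge j_2=2\pi$. Hence $F>0$. If $s=0.73$, the convex function $ax+b-x^s$ is negative at $2\pi$ and at $5\pi/2$, so $F(\xi_1)<0$. Thus $1.21<A(1/2)<1.23$, whereas Theorem A reaches $\alpha=1$.
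\end{remark}

\begin{proof}
For $\beta\le-1/2$ and for $\beta\ge\beta_*$, the assertions follow from Theorems A, B, \ref{polygon} and Lemma \ref{convex}. Let $-1/2<\beta<\beta_*$.

At $\alpha=\min(\beta+1,3/2)$, either $d=0$ and $a=0$, or $s=1$ and $a<1$. In both cases
$$F(\xi_k)\le a\xi_k+b-\xi_k^s\to-\infty\qquad(k\to\infty).$$
Let $\bar\alpha$ be the supremum of those $\alpha$ for which $F\ge0$. By Lemma \ref{convex}, $F>0$ for $\alpha<\bar\alpha$, and by continuity $F\ge0$ for $\alpha=\bar\alpha$. Together with Theorem \ref{polygon}, this shows that $0<s<1$ and $0<d\le d_*s$ at $\alpha=\bar\alpha$.

For parameters near this point, \eqref{E} shows that $F(x)\to\infty$ uniformly as $x\to\infty$, and \eqref{Z} shows that $F>0$ on $(0,\pi/2]$. If $F$ had no positive zero at $\alpha=\bar\alpha$, it would therefore stay positive for slightly larger $\alpha$, which is impossible. So $F$ has a positive zero, at which $F'$ also vanishes.

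The system \eqref{S} is equivalent to $F(x)=F'(x)=0$. It is thus solvable for $\alpha=\bar\alpha$ and not for $\alpha<\bar\alpha$, so $\bar\alpha=A(\beta)$. The description of the admissible pairs and the statement on the curve follow from Lemma \ref{convex}. Part (i) follows from Theorems \ref{polygon} and \ref{finite}.

For later use, note that
\begin{equation}\label{nondeg}
F''(x)=\sqrt{\pi/2}\,x^\alpha J_\beta(x)>0\quad\text{at each positive zero of $F$ when }\alpha=A(\beta).
\end{equation}
Otherwise $x$ would be a simple zero of $J_\beta$, so $F'''(x)\ne0$ and $F$ would change sign.

Now let $\beta\le0$. At $\alpha=A(\beta)<1$ the zeros of $F$ lie in $T_1$, and hence in $(j_2,j_3)$ by \eqref{nondeg} and \eqref{Z}. Suppose that \eqref{S} had a solution in $(j_2,j_3)$ for some $\alpha\in(A(\beta),\beta+1)$. By convexity, $F\ge0$ on $[j_2,j_3]$. This interval contains $[2\pi,5\pi/2]$, and so it contains $\xi_1$. Lemma \ref{initial} and \eqref{first} then give $F\ge0$ everywhere, contradicting $\alpha>\bar\alpha$. This proves (ii).
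\end{proof}

The next theorem shows that the description in (ii) cannot persist up to $\beta_*$. We write $\psi=\Gamma'/\Gamma$.

\begin{theorem}\label{shape}
The function $A$ is continuous on $[-1/2,\beta_*)$ and piecewise real analytic on compact subintervals of $(-1/2,\beta_*)$. It has infinitely many corners accumulating at $\beta_*$. As $\beta\to\beta_*$ along $\alpha=A(\beta)$, the solutions of \eqref{S} tend to infinity, and
\begin{equation}\label{T}
\Big(\frac as\Big)^s\Big(\frac b{1-s}\Big)^{1-s}=1+O\big((1-s)^2\big),\qquad
\frac32-A(\beta)\sim\frac{C\,(\beta_*-\beta)}{\log\frac1{\beta_*-\beta}},
\end{equation}
where $C=\frac12\big[\psi(\frac{\beta_*}2+\frac54)-\psi(\frac{\beta_*}2-\frac14)\big]>0$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}(i), $A(\beta)$ tends to $1/2$ and $3/2$ at the two ends of the interval. The rest is proved in three steps.

\paragraph{Step 1.} Fix $\beta_0\in(-1/2,\beta_*)$. At $\alpha=A(\beta_0)$, the function $F$ has finitely many positive zeros $x_1,\dots,x_n$. By \eqref{nondeg}, each continues to a local minimum whose position and value $M_i(\alpha,\beta)$ are analytic in the parameters. Applying \eqref{W} to the convex weight $w(t)=(x_i-t)\log(x_i/t)$, we find
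$$\partial_\alpha M_i=\partial_\alpha F(x_i)=-\int_0^{x_i}F(y)\,\frac{x_i+y}{y^2}\,dy<0.$$
So, locally, $M_i\ge0$ if and only if $\alpha\le A_i(\beta)$, with $A_i$ analytic. For nearby parameters $F$ stays positive outside small neighbourhoods of the $x_i$, as in the preceding proof. Hence $A=\min_iA_i$ near $\beta_0$. This gives continuity and piecewise analyticity.

\paragraph{Step 2.} Let $\beta\to\beta_*$ with $\alpha=A(\beta)$. Then $(s,d)\to(1,d_*)$, $a\to1$, $b$ has a positive limit, and $X\sim b/(1-s)\to\infty$. By Theorem \ref{polygon} and continuity, eventually $F>0$ on $T_1$. Theorem \ref{finite} then shows that every positive zero $x$ of $F$ satisfies $|x-X|\le7\pi$.

Regard $x,s,\eta$ as independent variables. Since $F=(ax+b)(1-R\cos\phi)$, at a zero of $F$ we have $R\cos\phi=1$ and
\begin{equation}\label{var}
\frac{\partial_uF}{ax+b}=-\partial_u\log R+\tan\phi\ \partial_u\phi\qquad(u=x,s,\eta).
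\end{equation}
By \eqref{asy}, $\partial_x\phi\to1$, the derivatives $\partial_s\phi$, $\partial_\eta\phi$ are bounded, and $\log g$, $\partial_s\log g$, $\partial_\eta\log g$ are $O(x^{-2})$. By \eqref{G} and \eqref{R}, $\partial_x\log R=O(X^{-3})$ for $|x-X|\le7\pi$.

Taking $u=x$ in \eqref{var}, we get $\tan\phi=O(X^{-3})$ at each zero. It follows that $R(X)=1+O(X^{-3})$, and so
$$\frac{aX+b}{X^s}=1+O(X^{-2}).$$
This is the first formula of \eqref{T}. Its logarithm gives $\log a\sim-(1-s)\log\frac1{1-s}$. On the other hand, $\partial_\eta\log a=C$ at the limit point, so
$$\log a=-(C+o(1))(\beta_*-\beta)+O(1-s).$$
Comparing the two expressions gives the second formula.

\paragraph{Step 3.} Taking $u=\eta$ and $u=s$ in \eqref{var}, we obtain the slope of the branch belonging to a zero $x_i$:
$$A_i'=-\frac{\partial_\eta F(x_i)}{\partial_sF(x_i)}=\frac{U+O(X^{-2})}{\log x_i-V+O(X^{-2})}.$$
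Here
$$U=\partial_\eta\log a+\frac{\partial_\eta r}X,\qquad V=\partial_s\log a+\frac{\partial_sr}X$$
do not depend on $i$. Moreover, $U\to C$ and $V$ is bounded.

By \eqref{nondeg}, two zeros $x_i<x_l$ lie in different intervals $(j_{2k},j_{2k+1})$. Since $\beta>1/2$, they differ by more than $\pi$. Thus $\log(x_l/x_i)$ is at least a positive multiple of $1/X$, and
$$A_i'-A_l'\quad\text{has the sign of}\quad U\log(x_l/x_i)+O(X^{-2}\log X)>0.$$
So $A$ has a corner at every $\beta$ close to $\beta_*$ for which $F$ has more than one positive zero.

Such values of $\beta$ accumulate at $\beta_*$. If not, the zero would be unique on some interval $(\beta_*-\varepsilon,\beta_*)$, and continuous in $\beta$ by Step 1. It would then remain in $(j_{2k},j_{2k+1})$ for a fixed $k$, contradicting Step 2.
\end{proof}

\begin{remark}
The region of Theorem \ref{main} is exact for the whole family $0<\mu\le1\le\lambda$, and for its member $\mu=\lambda=1$. For any other fixed $(\mu,\lambda)$ the region of positivity is larger, and we do not determine it. We have also not proved that $A$ is increasing or concave on the whole interval.
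\end{remark}

\section{Application to Buhmann's radial basis functions}
For $\delta>0$, $\rho\ge0$, $\nu>-1$ and $\gamma>-n/2-1$, Buhmann \cite{Bu} considered the compactly supported functions
$$W(\bx)=\int_0^\infty\Big(1-\frac{\|\bx\|^2}t\Big)_+^\nu\,t^\gamma\,(1-t^\delta)_+^\rho\,dt\qquad(\bx\in\R^n).$$
He found that for $\by\ne0$ the Fourier transform $\widehat W(\by)$ is a positive multiple of the integral in \eqref{A1} with
\begin{equation}\label{B}
x=\|\by\|,\quad\mu=2\delta,\quad\lambda=\rho,\quad\beta=\nu+\frac n2,\quad\alpha=2\gamma+1-\nu+\frac n2
\end{equation}
(see also \cite[Section 5]{CCY}). Sufficient conditions for $\widehat W>0$ are given in \cite{Bu} and \cite[Theorem 5.1]{CCY}. We can now state a necessary and sufficient one.

\begin{theorem}
We have $\widehat W>0$ on $\R^n$ for all $0<\delta\le1/2$ and $\rho\ge1$ if and only if one of the following holds.
\begin{itemize}
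\item[\rm(i)] $\nu\ge\beta_*-\frac n2$ and $\gamma\le\frac12\left(\nu-\frac{n-1}2\right)$.
\item[\rm(ii)] $\nu<\beta_*-\frac n2$ and $\gamma<\frac12\left[\nu-1-\frac n2+A\left(\nu+\frac n2\right)\right]$.
\end{itemize}
\end{theorem}

\begin{remark}
Case (ii) occurs only for $n\le4$. In \cite[Theorem 5.1]{CCY}, the extreme value of $\gamma$ in (i) is reached only for $\nu\ge\frac32-\frac n2$.
\end{remark}

\begin{proof}
We have $\widehat W(0)>0$ because $W\ge0$, and $\beta>-1/2$ in \eqref{B}. The assertion is therefore Theorem \ref{main} in the parameters \eqref{B}.
\end{proof}

\section{Appendix: Estimates of gamma quotients}
We use Watson's inequality \cite{Wa2},
\begin{equation}\label{Wat}
y+\frac14<G(y)^2\le y+\frac1\pi\qquad(y\ge0),
\end{equation}
and the fact that $\Gamma$ decreases on $(0,1.46)$ and increases on $(1.47,\infty)$.

\paragraph{Proof of Lemma \ref{gamma}.}
For $s=1$ we have $a^2=\pi d^2G(\frac{1+d}2)^2$. By \eqref{Wat}, this is less than $0.998$ at $d=0.54$, greater than $1.01$ at $d=0.56$, and greater than $1.98$ at $d=3/4$. The bounds on $d_*$ and part (i) follow.

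(ii) If $s\le1/2$, then for fixed $s$ formula \eqref{b} gives
$$\partial_d\log b\le-\frac1{1-d}+\frac12\left[\psi\Big(\frac{3+d}2\Big)-\psi\Big(\frac{1+d}2\Big)\right]=-\frac1{1-d}+\frac1{1+d}\le0.$$
Hence $b\le2^s\Gamma(1+s)$. The function $\Gamma(1+s)/(1-s)$ is log-convex and agrees with $\pi^s$ at $s=0$ and $s=1/2$, so it is at most $\pi^s$ in between. This proves the first bound. If $s\ge1/2$, the second bound follows from
$$\Gamma\Big(s+1+\frac d2\Big)\ge\Gamma\Big(\frac{3+d}2\Big)=\frac{1+d}2\,\Gamma\Big(\frac{1+d}2\Big).$$

(iii) If $\eta\le1$, then $\kappa\le6s$. If $1<\eta\le1.56s$, then $\kappa/s\le6-2s+3.9(1.56s-1)<6.2$. Next, \eqref{Wat} together with $d\le0.56$ and $s/d\ge1/0.56$ gives
\begin{align*}
\frac ba=\frac{2(1-d)}d\,G\Big(\frac d2\Big)G\Big(s+\frac d2\Big)
&>2(1-d)\sqrt{\Big(\frac12+\frac1{4d}\Big)\Big(\frac sd+\frac12+\frac1{4d}\Big)}\\
&>0.88\sqrt{0.946\times2.732}>1.4.
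\end{align*}

(iv) On the line $d=d_*s$, put $p=1+d_*/2<1.28$. Then
\begin{equation}\label{as}
\frac as=\frac{\sqrt\pi\,d_*}2\,2^s\,\frac{\Gamma(\frac12+ps)}{\Gamma(1+(p-1)s)}.
\end{equation}
For $s\le1/2$ we have $\frac12+ps\le1+(p-1)s\le1.14$. The last quotient is thus at least one, which gives the bound on $a$.

By \eqref{mom}, $m_1$ is a log-convex function of $s$ along the line. It equals $1$ at $s=0$, where its logarithmic derivative is
$$\log2+p\,\psi(1)-(p-1)\,\psi(3/2)>-0.06.$$
Hence $m_1\ge1-0.06s$. Since also $\cos(\pi d/2)\ge1-0.39s^2$, the bound on $b=m_1\cos(\pi d/2)$ follows.

(v) The function \eqref{as} equals $1$ at $s=1$. For $s\le1$ its logarithmic derivative is at most
$$\log2+1.28\,\psi(1.78)-0.28\,\psi(1)<1.24<\log3.5,$$
where we used $\psi(y)<\log y-1/(2y)$. This gives the bound on $a$.

Finally, part (ii) gives $b\ge2^{s-1}\sqrt\pi\,(1-0.3136s^2)$. The right side is log-concave and exceeds $1.155$ at both $s=1/2$ and $s=1$, hence on all of $[1/2,1]$.
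\qed

\end{document}
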